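\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Wt}{\mathcal W_2}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{The Cube-Root Law of Orbital Allocation: Optimal Service Regions and User Rate in Dense LEO Satellite Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The load and user rate of a low Earth orbit (LEO) network depend on how its $N$ satellites are allocated to orbits. Existing analyses evaluate a given model under a given association rule. We determine the best that any allocation and any association rule can achieve as $N$ grows. Our constellations have arbitrary inclinations and an arbitrary satellite pattern at each inclination, and different inclinations drift independently, as they generically do around an oblate Earth. We first show that orbital motion makes Poisson fluctuations unavoidable. For footprints of angular radius much smaller than $N^{-1/3}$, the number of satellites visible to a uniformly located user has at least the Poisson variance, to first order, in every constellation. This threshold is sharp. We then find the optimal load-aware rate, including the constant of its leading correction. The smallest loss relative to an ideal network is $(\chi/3+o(1))(\log N)/N$, where $\chi$ is an explicit link constant. Independently placed satellites lose at least three times as much, whereas motionless transmitters would lose only $O(1/N)$. An explicit design with about $N^{1/3}$ inclinations, order $N^{2/3}$ planes, and $N^{1/3}$ satellites per full plane attains the optimum under a biased nearest-satellite rule. Up to logarithmic factors, no design with fewer inclinations or fewer planes can do so.
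\end{abstract}

\begin{IEEEkeywords}
Constellation design, fundamental limits, load-aware rate, low-Earth-orbit satellite networks, optimal transport, service regions, stochastic geometry.
\end{IEEEkeywords}

\section{Introduction}
\subsection{Motivation}
A satellite shares its bandwidth among the users in its service region. Under uniform traffic, an efficient network therefore needs regions of nearly equal area, each lying close to its satellite. Terrestrial networks meet both requirements with a regular grid. A satellite operator cannot hold such a grid in place, because every satellite travels around a great circle. The operator chooses only the inclinations, the planes, the phases, and the association rule.

Choi~\cite{choi} showed that service regions, load, and rate depend on the allocation of satellites to planes, and not just on their number. This raises three design questions. How evenly can $N$ orbiting satellites cover the Earth? What is the highest load-aware rate that they can deliver? Which allocation delivers it?

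The answers come from a conflict between two effects. Satellites of one inclination can keep a regular formation, but they accumulate near their maximum latitude. Adding inclinations evens out the latitude profile, but it breaks the constellation into smaller formations that drift through one another. We prove that the best compromise has $N^{1/3}$ inclinations, and we compute its cost.

\subsection{Related Work}
Binomial models~\cite{okati} and orbit-aware Cox models~\cite{cox} give tractable coverage and rate formulas. For the Cox model, \cite{choi} derived the mean area and perimeter of the nearest-satellite service region and an approximate load-aware rate. It compared them with multi-inclination Walker constellations~\cite{walker} whose components have independent offsets. We adopt its traffic model, its link model, and this offset ensemble. Walker constellations have also been analyzed as flows on a torus, with ergodic theorems for several shells in~\cite{dyn} and Fourier formulas for the variance in one shell in~\cite{waft}. These works evaluate prescribed constellations. They do not bound the performance of all designs.

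Much more is known about points that are free of orbital constraints. The smallest variance of the number of points in a spherical cap, averaged over its radius, has order $N^{1/2}$~\cite{beck}. The sphere has equal-area partitions with diameters $O(N^{-1/2})$~\cite{leopardi}. For independent uniform points, equal-area assignment costs an extra logarithm, a phenomenon discovered by Ajtai, Koml\'os, and Tusn\'ady~\cite{akt}. Ambrosio, Stra, and Trevisan~\cite{ast} found its constant: on the unit sphere, the optimal mean-square assignment distance is $(1+o(1))(\log N)/N$. Sufficiently hyperuniform point processes avoid the logarithm~\cite{ly,bdg,hl}. We show that orbiting constellations cannot avoid it, and that exactly two thirds of it can be removed.

Several of our tools are classical. Lemma~\ref{lem:orbit} uses the positive-kernel method of irregularities of distribution~\cite{montgomery,bds}. Combining such estimates with Funk--Hecke multipliers is familiar from zonotope approximation~\cite{blm}. Our transport estimates follow the heat-regularization strategy of~\cite{ast}, with a time change as in~\cite{peyre}. The new steps are the bound on formation sizes forced by orbital geometry, a test function that handles arbitrary dependence inside a formation, and a design that meets the resulting bounds. We are not aware of earlier converse theorems of this kind for satellite constellations.

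\subsection{Contributions}
We establish the following results.
\begin{itemize}
\item \textbf{Unavoidable Poisson fluctuations.}
If the footprint radius satisfies $N\gamma^3\to0$, no design has asymptotically smaller visible-count variance than independent uniform satellites (Theorem~\ref{thm:floor}). If $N\gamma^3\to\infty$, an explicit design has a vanishing fraction of that variance. The optimal radius-averaged variance has order $N^{2/3}$ (Theorem~\ref{thm:large}).

\item \textbf{Optimal load-aware rate.}
Over all designs and all association rules that depend on the satellite positions, the smallest rate deficit is $(\chi/3+o(1))(\log N)/N$ (Theorems~\ref{thm:converse} and~\ref{thm:achieve}). We use neither a fitted area distribution nor a factorization of link and load.

\item \textbf{The cube-root allocation.}
The optimum is attained with $\lfloor N^{1/3}\rfloor$ inclinations and $O(N^{2/3})$ planes. Both exponents are necessary. Walker constellations with a bounded number of inclinations keep a positive deficit, and the Cox model with $Q$ planes has a deficit of order at least $1/Q$ (Theorem~\ref{thm:alloc}).
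\end{itemize}

\subsection{Organization}
Section~\ref{sec:model} introduces the designs and the performance measures. Section~\ref{sec:analysis} proves the variance, rate, and allocation results. Section~\ref{sec:conclusion} describes their scope and the remaining questions.

\section{System Model}\label{sec:model}
\subsection{Spatial Model}
All satellites have circular orbits at a common altitude. We project satellites and users onto the unit sphere $\mathbb S^2$, with angular distance $d$ and uniform probability measure $\sigma$. A satellite with inclination $i$, ascending node $\Omega$, and phase $\omega$ is located at
\[
(\cos\Omega\cos\omega-\sin\Omega\sin\omega\cos i,\ \sin\Omega\cos\omega+\cos\Omega\sin\omega\cos i,\ \sin\omega\sin i).
\]
The poles of its orbit are $\pm(\sin\Omega\sin i,-\cos\Omega\sin i,\cos i)$.

A \emph{design} is a union $\Phi=\sum_j\Phi_j$ of independent \emph{components}. Component $j$ has an inclination $i_j\in[0,\pi]$ and $n_j$ satellites, where $\sum_jn_j=N$. Their nodes and phases are
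\[
(\Omega_{j,a}+U_j,\ \omega_{j,a}+U_j'),\qquad a=1,\dots,n_j.
\]
The pattern $(\Omega_{j,a},\omega_{j,a})_a$ is arbitrary and may be random. The offset $(U_j,U_j')$ is uniform on $[0,2\pi)^2$ and independent of the pattern. We write
\[
\mu=\frac1N\sum_{X\in\Phi}\delta_X,\qquad w_j=\frac{n_j}N,\qquad q=\sum_jw_j^2\ge\frac1N .
\]
Thus $1/q$ is the effective number of components.

This class contains every multi-inclination Walker constellation with independent offsets, whatever its phasing. After conditioning on inclinations and counts, it also contains the Cox model, with one component per plane, and the binomial model, with one component per satellite.

\begin{remark}[Time averages of deterministic constellations]\label{rem:time}
Independent offsets are a consequence of orbital dynamics. In the standard secular model of the Earth's oblateness, circular orbits at a common altitude obey $\dot\Omega=-\alpha\cos i$ and $\dot\omega=\beta+\beta'\cos^2i$ with constants $\alpha,\beta,\beta'>0$~\cite{vallado}. Take any deterministic constellation and group its satellites by inclination. Each group keeps its pattern while its offset moves linearly. A nontrivial integer relation among all the rates is a nontrivial polynomial equation in the numbers $\cos i_j$, so none holds for almost every choice of inclinations. By Weyl's equidistribution theorem, the long-run average of every continuous function of the satellite positions then equals its expectation in our model.
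\end{remark}

We identify an absolutely continuous measure with its density relative to $\sigma$. A satellite of component $j$ has the law
\begin{equation}\label{eq:arcsine}
\rho_j(u)=\frac{2}{\pi\sqrt{\sin^2i_j-u_3^2}},\qquad |u_3|<\sin i_j,
\end{equation}
and $\rho=\E\mu=\sum_jw_j\rho_j$. Call $X\in\Phi_j$ \emph{$A$-regular} if $\rho_j(X)\le A$. If $\sin i_j=0$, then $\rho_j$ is uniform on the equator and no satellite of $\Phi_j$ is regular. Let $\Theta(A)$ be the expected fraction of all satellites that are not $A$-regular. By definition,
\begin{equation}\label{eq:regular}
\text{the $A$-regular satellites of $\Phi_j$ have mean measure at most }An_j\sigma .
\end{equation}

\subsection{The Cube-Root Design}
Let $M=\lfloor N^{1/3}\rfloor$. For $j=1,\dots,M$, set
\begin{equation}\label{eq:fejer}
i_j=\frac{(2j-1)\pi}{4M},\qquad
v_j=\frac1M\Big(1-2\sum_{k=1}^M\frac{\cos2ki_j}{4k^2-1}\Big).
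\end{equation}
These are the nodes and weights of Fej\'er's first quadrature rule~\cite{fejer}, folded onto $[0,\pi/2]$. The weights are positive and sum to one. Choose integers $n_j$ with $|n_j-Nv_j|<1$ and $\sum_jn_j=N$.

Component $j$ has $Q_j=\lfloor n_j/M\rfloor$ \emph{full planes} with equally spaced nodes. Each carries $M$ equally spaced satellites and has an independent uniform phase. The remaining satellites of the component are \emph{spares} with independent uniform nodes and phases. There are fewer than $M^2$ spares in total, and we regard each as a plane with one satellite. The design thus has $O(N^{2/3})$ planes. For $N=4096$, it has $16$ inclinations and about $25\sin i_j$ full planes of $16$ satellites at inclination $i_j$.

\subsection{Footprints and Service Regions}
The footprint of a satellite is the cap of fixed radius $\gamma_{\rm f}\in(0,\pi]$ around it. An \emph{association rule} assigns disjoint service regions $\mathcal S_X$, each inside the footprint of $X$, as a measurable function of the whole constellation. Locations may be left unserved. The rule does not observe the individual users. Nearest-satellite association~\cite{choi} is one such rule. We call $a_X=N\sigma(\mathcal S_X)$ the relative area of $\mathcal S_X$.

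\subsection{Traffic and Load Model}
Users form an independent homogeneous Poisson process with mean total $N\bar L$, where $\bar L>0$ is fixed. A satellite splits its bandwidth $W$ equally among its users. A user in $\mathcal S_X$ then receives the mean share $F(\bar La_X)$, where $F(x)=(1-e^{-x})/x$~\cite{choi}.

The spectral efficiency at angular distance $\gamma$ is $C(\gamma)$. We assume that $C$ is continuous and positive on $[0,\gamma_{\rm f}]$, that $C(\gamma)<C(0)$ for $\gamma>0$, and that
\[
C(\gamma)=C(0)-\chi\gamma^2+o(\gamma^2),\qquad\chi>0 .
\]
The noise-limited link of~\cite{choi} satisfies these assumptions. With Earth radius $R_{\rm e}$, altitude $h$, path-loss exponent $\kappa$, and fading gain $H$, it has
\[
\chi=\frac{\kappa R_{\rm e}(R_{\rm e}+h)}{2h^2\ln2}\,\E\Big[\frac{\mathrm{SNR}_0H}{1+\mathrm{SNR}_0H}\Big].
\]

\subsection{Performance Measures}
The typical user is uniformly located on the Earth.

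\subsubsection{Number of Visible Satellites}
Let $N_\gamma(u)$ count the satellites within distance $\gamma$ of $u$. For the typical user, its mean is $m(\gamma)=N\sin^2(\gamma/2)$ in every design. Its variance and radius-averaged variance are
\[
V(\gamma)=\E\int(N_\gamma-m(\gamma))^2\diff\sigma,\qquad
\bar V=\int_0^\pi V(\gamma)\sin\gamma\diff\gamma .
\]
Independent uniform satellites have $V(\gamma)=m(\gamma)\cos^2(\gamma/2)$.

\subsubsection{Load-Aware User Rate}
Counting unserved users as zero, the mean rate is
\begin{equation}\label{eq:rate}
R=W\,\E\sum_{X\in\Phi}F(\bar La_X)\int_{\mathcal S_X}C(d(u,X))\,\sigma(\diff u).
\end{equation}
An ideal network with equal areas and every user at nadir would deliver $WF(\bar L)C(0)$. We define the \emph{rate deficit} $D$ by
\[
R=WF(\bar L)\,\big(C(0)-D\big).
\]
Maximizing the rate is the same as minimizing $D$.

\section{Performance Analysis}\label{sec:analysis}
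We write $f\lesssim g$ if $f\le cg$ for a constant $c$, and $f\asymp g$ if both $f\lesssim g$ and $g\lesssim f$. Constants may depend on $C$, $\gamma_{\rm f}$, $\bar L$, and the parameter $\eta$ of Lemma~\ref{lem:coupling}. They never depend on $N$, the design, or the association rule. Logarithms are natural, and function norms refer to $\sigma$.

\subsection{Analysis of the Satellite Distribution}
Let $P_l$ be the Legendre polynomial of degree $l$, and let $\lambda_l=l(l+1)$. For a signed measure $\nu$, define
\[
|\nu|_l^2=\iint P_l(x\cdot y)\,\nu(\diff x)\nu(\diff y),\qquad
z_\nu(L)=\sum_{1\le l\le L}(2l+1)|\nu|_l^2 .
\]
Each $|\cdot|_l$ is a Hilbert seminorm. We use the following standard facts.

\emph{Harmonic expansion.} A kernel $k(x,y)=\sum_l(2l+1)\hat k_lP_l(x\cdot y)$ satisfies
\[
\iint k\diff\nu\diff\nu=\sum_l(2l+1)\hat k_l|\nu|_l^2,\qquad
\|k*\nu\|_2^2=\sum_l(2l+1)\hat k_l^2|\nu|_l^2 .
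\]
The \emph{ring measure} of a measure $\xi$ is the mixture, over poles $e$ drawn from $\xi$, of the uniform laws on the great circles $e^\perp$. By the Funk--Hecke formula, it is a measure $\nu$ with
\begin{equation}\label{eq:funk}
|\nu|_l=|P_l(0)|\,|\xi|_l .
\end{equation}

\emph{Legendre polynomials~\cite{szego}.} We have $P_l(0)=0$ for odd $l$ and $P_l(0)^2\asymp1/l$ for even $l\ge2$. Moreover,
\begin{equation}\label{eq:legendre}
P_l(\cos\theta)\ge1-\tfrac12l^2\theta^2,\qquad
|P_l'(\cos\theta)|\lesssim l^{1/2}\theta^{-3/2}\ \ (0<\theta\le\tfrac\pi2),\qquad
|P_l^{(k)}|\le\frac{(l+k)!}{(l-k)!\,2^kk!}.
\end{equation}

\emph{Heat kernel~\cite{cy,liyau,hsu}.} Let $p_t$ be the kernel with multipliers $e^{-t\lambda_l}$, and write $H_t\nu=p_t*\nu$. For $0<t\le1$, $0\le k\le3$, and $d=d(x,y)$,
\begin{equation}\label{eq:heat}
p_t(x,x)=\frac1t+O(1),\qquad p_t(x,y)\ge\frac{e^{-d^2/4t}}t,\qquad
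|\nabla_y^kp_t(x,y)|\lesssim\frac{e^{-d^2/5t}}{t^{1+k/2}} .
\end{equation}

The poles of one component lie on a pair of latitude circles. The next lemma shows that this concentration leaves a trace in the mean density that other components cannot cancel.

\begin{lemma}[Large components distort the mean density]\label{lem:orbit}
Let $\nu$ be the ring measure of a probability measure $\xi$ that is invariant under $e\mapsto-e$. For an integer $L\ge1$, put $B_\nu(L)=L^{-1}\sum_{l=1}^{2L}l(2l+1)|\nu|_l^2$. Then
\begin{equation}\label{eq:pairs}
L^2\,(\xi\otimes\xi)\{d(e,e')\le1/L\}\lesssim1+LB_\nu(L).
\end{equation}
Consequently, every design satisfies
\begin{equation}\label{eq:qtheta}
q\lesssim\frac1L+B_\rho(L),\qquad
\Theta(L^2)\lesssim\frac1L+\sqrt{\frac{B_\rho(L)}L}.
\end{equation}
Also, $B_\nu(L)\le2z_\nu(2L)$, and the sum of $B_\nu(L)$ over the powers of two $L\le L_0$ is at most $4z_\nu(2L_0)$.
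\end{lemma}

\begin{IEEEproof}
The kernel $k=(L+1)^{-2}\big(\sum_{l\le L}(2l+1)P_l\big)^2$ is nonnegative, has mean one, and has degree $2L$. Hence $|\hat k_l|\le1$. By \eqref{eq:legendre}, $k\ge L^2/4$ at distances up to $1/L$. The left side of \eqref{eq:pairs} is therefore at most $4\sum_{l\le2L}(2l+1)|\xi|_l^2$. Odd degrees vanish by symmetry, and \eqref{eq:funk} gives $|\xi|_l^2\lesssim l|\nu|_l^2$ for even $l\ge2$. This proves \eqref{eq:pairs}.

The measure $\rho$ is the ring measure of $\xi=\sum_jw_j\xi_j$, where $\xi_j$ is uniform on the two circles of colatitudes $i_j$ and $\pi-i_j$. Two independent samples of $\xi_j$ are within distance $1/L$ with probability at least $1/(2\pi L)$. The left side of \eqref{eq:pairs} is thus at least $Lq/(2\pi)$, which bounds $q$.

Let $w^*$ be the total weight of the components with $\sin i_j\le1/(4L)$. Half of their pole mass lies within $1/(2L)$ of the north pole, so $(Lw^*)^2\lesssim1+LB_\rho(L)$. By \eqref{eq:arcsine}, any other satellite fails to be $L^2$-regular only if $|\cos\omega|<8/(\pi L)$. Hence $\Theta(L^2)\le w^*+O(1/L)$. The last two claims follow from the definition of $B_\nu$, because the sum of $l/L$ over the powers of two $L\ge l/2$ is at most $4$.
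\end{IEEEproof}

The cube-root design has almost no fluctuations below degree $M/20$, and essentially Poisson fluctuations at high degrees.

\begin{lemma}[Spectrum of the cube-root design]\label{lem:design}
In the cube-root design with $M\ge20$, let $\nu$ be the conditional mean of $\mu$ given all ascending nodes. Put $\mathcal E(t)=\sum_{l\ge1}(2l+1)e^{-t\lambda_l}\E|\mu|_l^2$.
\begin{enumerate}
\item[(i)] For $1\le l\le M/20$, we have $\E|\mu|_l^2\lesssim M^2/N^2$, and $|\mu|_l\lesssim1/M$ in every realization.
\item[(ii)] For $L\ge M/20$, we have $\sum_{L<l\le2L}(2l+1)\E|\nu|_l^2\lesssim ML/N$.
\item[(iii)] For $0<t\le M^{-2}$, we have $\mathcal E(t)\le1/(Nt)+O\big(M/(N\sqrt t)\big)$. In particular, $\sum_{L<l\le2L}(2l+1)\E|\mu|_l^2\lesssim L^2/N$ for $L\ge M/20$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
\emph{Quadrature weights.}
The Fourier series $\frac\pi2|\sin\theta|=1-2\sum_{k\ge1}\cos(2k\theta)/(4k^2-1)$ gives
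\[
|Mv_j-\tfrac\pi2\sin i_j|\le\frac1{2M+1}\le\sin i_j .
\]
If $Q_j\ge1$, then $2Q_jM\ge n_j+1>M^3v_j$. Since $\sin i_j\ge(2j-1)/(2M)$, it follows that
\begin{equation}\label{eq:Qj}
\frac{2j-1}8\le\frac{M\sin i_j}4\le Q_j\lesssim M\sin i_j\qquad\text{whenever }Q_j\ge1 .
\end{equation}
We have $\sum_j\cos(2ki_j)=0$ for $1\le k<2M$. Therefore, for $0\le r<M$,
\[
\sum_jv_j\cos(2ri_j)=\frac1{1-4r^2}=\int_0^{\pi/2}\cos(2r\theta)\sin\theta\diff\theta .
\]
Thus $\sum_jv_jP_l(\cos i_j)=\int_0^1P_l=0$ for even $l$ with $2\le l<2M$. By \eqref{eq:funk} and the choice of $n_j$,
\[
N|\rho|_l=\Big|P_l(0)\sum_jn_jP_l(\cos i_j)\Big|\le M,\qquad1\le l<2M .
\]

\emph{Low degrees.}
Let $1\le l\le M/20$. A harmonic of degree $l$ restricts to a trigonometric polynomial of degree less than $M$ on each orbit. At this degree, a full plane is therefore equivalent to $M$ times the uniform law on its orbit. Let $Z_j$ be the counting measure of the satellites in the full planes of component $j$, minus its mean. By \eqref{eq:funk} and the addition theorem for $P_l$,
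\[
|Z_j|_l^2\le2M^2Q_j^2\sum_{1\le k\le l,\ Q_j\mid k}b_k^2,\qquad
b_k=\sqrt{\frac{(l-k)!}{(l+k)!}}\,\sin^ki_j\,\big|P_l^{(k)}(\cos i_j)\big| .
\]
We use \eqref{eq:legendre}, the bounds $(l+k)!/(l-k)!\le(l+\frac12)^{2k}$ and $k!\ge(k/e)^k$, and \eqref{eq:Qj}. For $k\ge Q_j$, they give
\[
b_k\le\Big(\frac{e(l+\frac12)\sin i_j}{2k}\Big)^k\le\Big(\frac{3el}M\Big)^k\le2^{-k}.
\]
Hence $\sum_j|Z_j|_l\le2M\sum_jQ_j2^{-Q_j}\lesssim M$, again by \eqref{eq:Qj}. The centered spares are fewer than $M^2$ independent terms, each of seminorm at most $2$. Their sum has seminorm $O(M^2)$ and mean square $O(M^2)$. Adding the mean, the full planes, and the spares proves (i).

\emph{Ring measure.}
By \eqref{eq:fejer} and \eqref{eq:Qj}, the northern poles $e$ of the $O(M^2)$ full planes are at mutual distances $\gtrsim1/M$. For $L\ge M/20$, \eqref{eq:heat} gives
\[
\sum_{l\le2L}(2l+1)\Big|\sum_e\delta_e\Big|_l^2\lesssim\sum_{e,e'}p_{1/L^2}(e,e')\lesssim M^2L^2 .
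\]
Bounding the spares trivially, \eqref{eq:funk} gives $N^2|\nu|_l^2\lesssim l^{-1}\big(M^2|\sum_e\delta_e|_l^2+M^4\big)$. The sum in (ii) is thus $\lesssim M^4L/N^2\le ML/N$.

\emph{Phase fluctuations.}
We have $\E|\mu|_l^2=\E|\nu|_l^2+\E|\mu-\nu|_l^2$. By (i) and a dyadic summation of (ii), the first term contributes $O(M/(N\sqrt t))$ to $\mathcal E(t)$. Given the nodes, the planes are independent. Bounding each variance by a second moment, the second term contributes at most
\[
\frac1{N^2}\sum_{\text{planes}}\ \sum_{X,Y\text{ in the plane}}p_t(X,Y)
\le\frac1N\Big(\frac1t+O(1)+O\Big(\frac1t\sum_{k\ge1}e^{-k^2/(M^2t)}\Big)\Big).
\]
The last series is at most $M\sqrt t$, which proves the bound on $\mathcal E(t)$. Taking $t=(20L)^{-2}$ gives the final claim.
\end{IEEEproof}

\subsection{Analysis of the Number of Visible Satellites}
A component with much less than one satellite per footprint contributes Poisson variance, however regular its pattern is. A denser component distorts the mean density by Lemma~\ref{lem:orbit}. The next theorem shows that the distortion always costs more than the regularity gains.

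\begin{theorem}[Poisson floor]\label{thm:floor}
There is an absolute constant $c$ such that every design satisfies
\[
V(\gamma)\ge\Big(1-c\Big(\log\frac1{N\gamma^3}\Big)^{-1/9}\Big)\,m(\gamma)
\qquad\text{whenever }0<N\gamma^3<1 .
\]
\end{theorem}

\begin{IEEEproof}
Write $m=m(\gamma)$, $V=V(\gamma)$, $x=N\gamma^3$, and $\Lambda=\log(1/x)$. By enlarging $c$, we may assume that $\Lambda$ is large. The count is an integer, so $V\ge m-m^2$. We may therefore also assume that $m\ge\Lambda^{-1/9}$ and $V\le m$.

\emph{Size of the components.}
Let $g_l$ be the average of $P_l(u\cdot y)$ over the points $y$ of the cap of radius $\gamma$ around $u$. By \eqref{eq:legendre}, $g_l\ge1/2$ for $l\le1/\gamma$. Jensen's inequality gives
\[
m\ge V\ge\int(\E N_\gamma-m)^2\diff\sigma=m^2\sum_{l\ge1}(2l+1)g_l^2|\rho|_l^2 ,
\]
so $z_\rho(1/\gamma)\le4/m$. By \eqref{eq:qtheta}, $B_\rho(L)\gtrsim q$ as soon as $Lq$ exceeds an absolute constant. Summing over the powers of two $L\le1/(2\gamma)$ yields
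\[
mq\,\big(\log_2(q/\gamma)-O(1)\big)\lesssim1 .
\]
Since $m\gamma\le x$, we have $q/\gamma\ge mq/x$. Thus either $mq\le\sqrt x$, or the factor in parentheses is $\gtrsim\Lambda$. In both cases $mq\lesssim1/\Lambda$.

Now take $L=\lfloor\Lambda^{1/3}\rfloor$ and $A=L^2$. We have $2L\le1/\gamma$ because $\gamma\le e^{-\Lambda/3}$. Then \eqref{eq:qtheta} gives
\begin{equation}\label{eq:small}
\Theta(A)\lesssim L^{-1}+(mL)^{-1/2}\lesssim\Lambda^{-1/9},\qquad Amq\lesssim\Lambda^{-1/3}.
\end{equation}

\emph{Variance of the components.}
Let $m_j(u)$ be the mean number of satellites of $\Phi_j$ within distance $\gamma$ of $u$, so that $\int m_j\diff\sigma=w_jm$. This number is an integer, so its variance is at least $m_j-\min(m_j,m_j^2)$. Let $m_j^*$ be the part of $m_j$ due to satellites that are not $A$-regular. By \eqref{eq:regular}, $m_j-m_j^*\le Aw_jm$. Hence either $m_j\le2m_j^*$ or $m_j\le2Aw_jm$, and so
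\[
\min(m_j,m_j^2)\le2m_j^*+2Aw_jm\,m_j .
\]
Variances add over the independent components. Integrating in $u$ gives $V\ge m\big(1-2\Theta(A)-2Amq\big)$, and \eqref{eq:small} completes the proof.
\end{IEEEproof}

\begin{theorem}[Optimal variance for large footprints]\label{thm:large}
Every design has $\bar V\gtrsim N^{2/3}$. The cube-root design has $\bar V\lesssim N^{2/3}$ and $V(\gamma)\lesssim N^{2/3}\gamma$ for $0<\gamma\le\pi/2$. Consequently, for $0<\gamma\le\pi/2$,
\[
\inf_{\rm designs}\frac{V(\gamma)}{m(\gamma)}\longrightarrow
\begin{cases}1&\text{as }N\gamma^3\to0,\\0&\text{as }N\gamma^3\to\infty.\end{cases}
\]
\end{theorem}

\begin{IEEEproof}
We have $V(\gamma)=N^2\sum_{l\ge1}(2l+1)A_l(\gamma)^2\,\E|\mu|_l^2$, where
\[
A_l(\gamma)=\frac12\int_{\cos\gamma}^1P_l=\frac{(P_{l-1}-P_{l+1})(\cos\gamma)}{2(2l+1)}=\frac{\sin^2\gamma\,P_l'(\cos\gamma)}{2\lambda_l}.
\]
Orthogonality gives $\int_0^\pi A_l^2\sin\gamma\diff\gamma\asymp l^{-3}$, and \eqref{eq:legendre} gives $A_l(\gamma)^2\lesssim\gamma l^{-3}$. Hence every design satisfies
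\[
\bar V\asymp N^2\sum_{l\ge1}(2l+1)l^{-3}\,\E|\mu|_l^2,\qquad V(\gamma)\lesssim\gamma\bar V .
\]
Apply Theorem~\ref{thm:floor} with $\gamma$ equal to a small constant times $N^{-1/3}$. It gives $\bar V\gtrsim N\gamma\asymp N^{2/3}$. For the cube-root design, parts (i) and (iii) of Lemma~\ref{lem:design} give $\bar V\lesssim M^2+N/M$. The second limit follows because $m(\gamma)\asymp N\gamma^2$. The first follows from Theorem~\ref{thm:floor} and the binomial model, which is a mixture of designs with $V\le m$.
\end{IEEEproof}

\begin{remark}[Meaning of the Poisson floor]
The binomial model is normally used as a convenient approximation. Below the scale $N^{-1/3}$, it also has the smallest possible variance to first order. This statement averages over the location of the user. A Walker shell may be much more regular at a fixed latitude, but it then pays through the variation between latitudes.
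\end{remark}

\subsection{Analysis of the Load-Aware User Rate}
We first show that a high rate forces a cheap approximate transport from users to satellites. Lemmas~\ref{lem:coupling} and~\ref{lem:smooth} hold for every random configuration of $N$ satellites and every association rule. Let $\tilde D$ be the deficit of one realization, defined by omitting the expectation in \eqref{eq:rate}. Thus $D=\E\tilde D$.

\begin{lemma}[From rate to transport]\label{lem:coupling}
Fix $0<\eta<\min(1,\gamma_{\rm f})$. Let $\Pi$ be the joint law of a uniform location $u$ and its serving satellite $X$ in a given realization, restricted to the event that $u$ is served, $|a_X-1|\le\eta$, and $d(u,X)\le\eta$. There are constants $\chi_\eta>0$, with $\chi_\eta\to\chi$ as $\eta\to0$, such that
\begin{equation}\label{eq:cost}
\chi_\eta\int d(u,x)^2\,\Pi(\diff u,\diff x)\le\tilde D .
\end{equation}
Moreover, every bounded function $f$ satisfies
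\begin{equation}\label{eq:dual}
\int f\diff(\mu-\sigma)\le\int\big(f(x)-f(u)\big)\diff\Pi+O\big(\|f\|_\infty\tilde D^{1/2}\big).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $\varphi(a)=aF(\bar La)=(1-e^{-\bar La})/\bar L$. Rearranging \eqref{eq:rate} gives
\begin{equation}\label{eq:split}
F(\bar L)\tilde D=C(0)\Big[\varphi(1)-\frac1N\sum_X\varphi(a_X)\Big]
+\sum_XF(\bar La_X)\int_{\mathcal S_X}\big(C(0)-C(d(u,X))\big)\diff\sigma .
\end{equation}
For $a\ge0$, we have $\varphi(1)+\varphi'(1)(a-1)-\varphi(a)\gtrsim\min(|a-1|,|a-1|^2)$. With $s_0=1-N^{-1}\sum_Xa_X$ denoting the unserved area, the square bracket is therefore
\[
\gtrsim s_0+\frac1N\sum_X\min\big(|a_X-1|,|a_X-1|^2\big).
\]
Both terms of \eqref{eq:split} are thus nonnegative. Since $F$ is decreasing, the second term gives \eqref{eq:cost} with
\[
\chi_\eta=\frac{F(\bar L(1+\eta))}{F(\bar L)}\inf_{0<\gamma\le\eta}\frac{C(0)-C(\gamma)}{\gamma^2}.
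\]
By the first term, Cauchy--Schwarz, and $\tilde D\le C(0)$, both $s_0$ and $s_1=N^{-1}\sum_X|a_X-1|$ are $O(\tilde D^{1/2})$. The regions with $|a_X-1|>\eta$ have total area at most $(1+1/\eta)s_1$. In the other regions, the locations with $d(u,X)>\eta$ have area $O(\tilde D)$ by the second term. The two marginals of $\Pi$ are therefore within $O(\tilde D^{1/2})$ of $\sigma$ and $\mu$ in total variation. This proves \eqref{eq:dual}.
\end{IEEEproof}

\begin{lemma}[A high rate requires a flat mean density]\label{lem:smooth}
Let $\mathcal G$ be any $\sigma$-field and let $\nu=\E[\mu\mid\mathcal G]$. Then
\[
\E z_\nu(L)\lesssim L^2\log(2L)\,D\qquad\text{for all }L\ge1 .
\]
\end{lemma}

\begin{IEEEproof}
Let $s=L^{-2}$, $h=H_s\nu-1$, and $f=H_sh$. Then $z_\nu(L)\lesssim\|h\|_2^2$ and $\|f\|_\infty\lesssim L\|h\|_2$. We bound the maximal slope
\[
g(u)=\sup_{x\ne u}\frac{|f(x)-f(u)|}{d(x,u)}
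\]
in the manner of Peetre's maximal inequality~\cite{peetre}. Put $k(x,y)=s^{-1}e^{-d(x,y)^2/10s}$. By \eqref{eq:heat},
\[
|p_s(x,y)-p_s(u,y)|\lesssim\min\big(1,d(x,u)/\sqrt s\big)\big(k(x,y)+k(u,y)\big).
\]
Cauchy--Schwarz then gives
\[
\frac{|f(x)-f(u)|^2}{d(x,u)^2}\lesssim\int\frac{k(x,y)+k(u,y)}{s+d(x,u)^2}\,h(y)^2\,\sigma(\diff y)
\lesssim\frac1s\int\frac{h(y)^2}{s+d(u,y)^2}\,\sigma(\diff y).
\]
The last step uses $s+d(u,y)^2\le2(s+d(x,u)^2)(1+d(x,y)^2/s)$ and the Gaussian decay of $k$. Integrating in $u$ yields $\|g\|_2^2\lesssim L^2\log(2L)\|h\|_2^2$.

Apply Lemma~\ref{lem:coupling} with a fixed $\eta$. The first marginal of $\Pi$ is at most $\sigma$, so
\[
\|h\|_2^2=\E\Big[\int f\diff(\mu-\sigma)\Bigm|\mathcal G\Big]
\lesssim\big(\|g\|_2+\|f\|_\infty\big)\,\E[\tilde D^{1/2}\mid\mathcal G].
\]
Divide by $\|h\|_2$, square, and take expectations.
\end{IEEEproof}

We can now prove the main lower bound.

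\begin{theorem}[Converse for the rate]\label{thm:converse}
As $N\to\infty$, uniformly over all designs and association rules,
\[
D\ge\frac{\chi-o(1)}N\,\max\Big\{\frac13\log N,\ \log\frac1q\Big\}.
\]
\end{theorem}

\begin{IEEEproof}
The maximum is at most $\log N$, so we may assume that $D\le\chi(\log N)/N$. Fix $\eta$ as in Lemma~\ref{lem:coupling}.

\emph{Size of the components.}
Lemma~\ref{lem:smooth} with trivial $\mathcal G$ gives $B_\rho(L)\lesssim L^2(\log N)^2/N$ for $L\le N$. We use the first bound of \eqref{eq:qtheta} with $L=\lceil N^{1/3}\rceil$, and the second with $L=\lceil\sqrt{\log N}\rceil$. For $A=\lceil\sqrt{\log N}\rceil^2$, we obtain
\begin{equation}\label{eq:qsmall}
q\lesssim N^{-1/3}(\log N)^2,\qquad\Theta(A)=o(1).
\end{equation}
It now suffices to prove that $D\ge(\chi_\eta-o(1))\log(1/q)/N$ and then to let $\eta\to0$.

\emph{The test function.}
Define
\[
t_0=\frac{(\log N)^6}N,\qquad t_1=\frac1{Nq(\log N)^{10}},\qquad G(x,y)=\int_{t_0}^{t_1}p_t(x,y)\diff t .
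\]
These times cover the distances between the mean spacing of all satellites and the mean spacing within a component. We have $t_1\le(\log N)^{-10}$ and, by \eqref{eq:qsmall}, $t_1/t_0\to\infty$. The kernel $G$ is positive, $\int G(x,y)\,\sigma(\diff x)\le t_1$, and
\[
G_0:=G(x,x)=\log(1/q)-O(\log\log N)\asymp\log N .
\]
For $X\in\Phi_j$, set $\theta_X=0$ if $X$ is not $A$-regular, and otherwise set
\[
\theta_X=\frac{G_0}{\sum_{Y\in\Phi_j}G(X,Y)}\in(0,1].
\]
These weights discount satellites that are crowded within their own component. Put
\[
f_j=\frac1N\sum_{X\in\Phi_j}\theta_XG(X,\cdot),\qquad f=\sum_j(f_j-\E f_j).
\]
The functions $f_j$ are independent, and \eqref{eq:regular} gives $0\le\E f_j\le Aw_jt_1$.

\emph{Correlation with the satellites.}
The function $f_j-\E f_j$ is centered and independent of the other components. Hence
\begin{align}
\E\int f\diff(\mu-\sigma)
&=\sum_j\Big(\frac1{N^2}\E\sum_{X,Y\in\Phi_j}\theta_XG(X,Y)-w_j\int\E f_j\diff\rho_j\Big)\notag\\
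&\ge\big(1-\Theta(A)\big)\frac{G_0}N-Aqt_1=(1-o(1))\frac{G_0}N .\label{eq:gain}
\end{align}

\emph{Energy.}
The multipliers of $G$ satisfy $\hat G_l\ge0$ and $\lambda_l\hat G_l=e^{-t_0\lambda_l}-e^{-t_1\lambda_l}\le1$. Thus $\lambda_l\hat G_l^2\le\hat G_l$, and
\[
\|\nabla f_j\|_2^2\le\frac1{N^2}\sum_{X,Y\in\Phi_j}\theta_X\theta_YG(X,Y)\le\frac{n_jG_0}{N^2}.
\]
By independence,
\begin{equation}\label{eq:energy}
\E\|\nabla f\|_2^2\le G_0/N .
\end{equation}

\emph{Uniform bounds.}
By \eqref{eq:heat}, $G\gtrsim1$ at distances up to $\sqrt{t_1}$. If a cap of diameter $\sqrt{t_1}$ contains $n$ satellites of $\Phi_j$, each of them has $\theta_X\lesssim G_0/n$. Their total weight is thus $O(G_0)$. The points at distances between $r\sqrt{t_1}$ and $(r+1)\sqrt{t_1}$ from $y$ can be covered by $O(r+1)$ such caps. Therefore
\[
\sum_{X\in\Phi_j}\theta_Xe^{-d(X,y)^2/5t}\lesssim G_0\qquad\text{for all }y\text{ and all }t\le t_1 .
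\]
Combining this bound with \eqref{eq:heat} gives the left column below, and \eqref{eq:regular} gives the right column:
\begin{align*}
|f_j(y)|&\lesssim\frac{(\log N)^2}N,&\sum_j\E|f_j(y)|&\le At_1\lesssim(\log N)^{-9},\\
|\nabla^2f_j(y)|&\lesssim\frac{G_0}{Nt_0}\lesssim(\log N)^{-5},&\sum_j\E|\nabla^2f_j(y)|&\lesssim A\log\frac{t_1}{t_0}\lesssim(\log N)^2 .
\end{align*}
In each row, the product of the two bounds controls the sum of the variances. Fix $y$ and a unit tangent vector $v$ at $y$. By Bernstein's inequality, with probability at least $1-\exp(-c(\log N)^2)$ for some $c>0$,
\[
|f(y)|\le N^{-1/2}(\log N)^{-2},\qquad|\nabla^2f(y)(v,v)|\le(\log N)^{-1/2}.
\]
By \eqref{eq:heat}, $f$ and its first three derivatives are always $O(N^2)$. We take a union bound over an $N^{-3}$-net of the unit tangent bundle, which has $O(N^9)$ points. Outside an event of probability $O(N^{-10})$,
\begin{equation}\label{eq:sup}
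\|f\|_\infty\le2N^{-1/2}(\log N)^{-2},\qquad\|\nabla^2f\|_\infty\le2(\log N)^{-1/2}.
\end{equation}

\emph{Completion of the bound.}
Let $I=\E\int d^2\diff\Pi$. By \eqref{eq:cost}, $I\le D/\chi_\eta\lesssim G_0/N$. Taylor's formula along a shortest geodesic gives
\[
f(x)-f(u)\le|\nabla f(u)|\,d(u,x)+\tfrac12\|\nabla^2f\|_\infty\,d(u,x)^2 .
\]
Insert this in \eqref{eq:dual} and take expectations. The exceptional event contributes $O(N^{-8})$ to the terms involving supremum norms. By Cauchy--Schwarz and \eqref{eq:gain}--\eqref{eq:sup},
\[
(1-o(1))\frac{G_0}N\le\sqrt{\frac{G_0I}N}+\frac I{\sqrt{\log N}}+O\Big(\frac{\sqrt D}{\sqrt N(\log N)^2}\Big)+O(N^{-8}).
\]
The last three terms are $o(G_0/N)$. Thus $I\ge(1-o(1))G_0/N$, and $D\ge\chi_\eta I$ completes the proof.
\end{IEEEproof}

For the matching upper bound, let $\Wt$ denote the quadratic Wasserstein distance on $\mathbb S^2$. The quantity $\Wt^2(\mu,\sigma)$ is the smallest mean-square serving distance over all partitions into regions of area $1/N$. For distinct satellites, an optimal partition assigns $u$ to the satellite that minimizes $d(u,X)^2-b_X$, for suitable biases $b_X$~\cite{villani}. We call this the \emph{equal-area rule}.

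\begin{theorem}[Achievability]\label{thm:achieve}
For the cube-root design and large $N$, the regions of the equal-area rule lie inside the footprints, and
\[
D\le\Big(\frac\chi3+o(1)\Big)\frac{\log N}N .
\]
\end{theorem}

\begin{IEEEproof}
We use the notation of Lemma~\ref{lem:design}. Put $\tau=\sqrt{\log N}/N$, $T=M^{-2}$, and
\[
\psi=\int_\tau^\infty(H_s\mu-1)\diff s,\qquad\text{so that}\quad-\Delta\psi=H_\tau\mu-1 .
\]

\emph{Energy.}
Splitting at degree $M/20$ and summing Lemma~\ref{lem:design} over dyadic blocks gives
\begin{equation}\label{eq:tails}
\int_T^\infty\mathcal E(t)\diff t=\sum_{l\ge1}\frac{2l+1}{\lambda_l}e^{-T\lambda_l}\E|\mu|_l^2\lesssim\frac1N,\qquad
\sum_{l\ge1}\frac{2l+1}{\lambda_l}\E|\nu|_l^2\lesssim\frac1N .
\end{equation}
By Lemma~\ref{lem:design}(iii), we then have
\begin{equation}\label{eq:third}
\E\|\nabla\psi\|_2^2=\int_{2\tau}^\infty\mathcal E(t)\diff t\le\frac1N\log\frac T{2\tau}+O\Big(\frac1N\Big)\le\frac{\log N}{3N}+O\Big(\frac1N\Big).
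\end{equation}

\emph{Fourth moment.}
Write $\psi=\psi_1+\psi_2$ with $\psi_1=\int_\tau^TH_s(\mu-\nu)\diff s$. By \eqref{eq:tails}, $\E\|\nabla\psi_2\|_2^2\lesssim1/N$. Fix $y$ and condition on the nodes. Then $\nabla\psi_1(y)$ is the sum, over the planes, of the centered versions of the independent vectors
\[
\zeta=\frac1N\sum_{X\text{ in the plane}}\int_\tau^T\nabla_yp_s(X,y)\diff s .
\]
With $d_X=d(X,y)$, \eqref{eq:heat} bounds each integral by a constant times $(d_X^2+\tau)^{-1/2}e^{-M^2d_X^2/10}$. The satellites of one plane are at least $2\pi/M$ apart, so $\sum_Xe^{-M^2d_X^2/10}\lesssim1$. By Cauchy--Schwarz,
\[
|\zeta|^2\lesssim\frac1{N^2\tau}\le\frac1N,\qquad|\zeta|^2\lesssim\frac1{N^2}\sum_{X\text{ in the plane}}\frac1{d_X^2+\tau}.
\]
The lower bound in \eqref{eq:heat} gives $(d_X^2+\tau)^{-1}\lesssim\int_\tau^1p_s(X,y)\diff s/s$. The sum $S(y)$ of the conditional variances therefore satisfies
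\[
S(y)\lesssim\frac1N\int_\tau^1H_s\nu(y)\,\frac{\diff s}s .
\]
For $s\ge\tau$, we have $\E\|H_s\nu\|_2^2\le1+\mathcal E(2\tau)\lesssim1$. Minkowski's inequality gives $\E\|S\|_2^2\lesssim(\log N)^2/N^2$. Independent centered vectors $Y_k$ obey $\E|\sum_kY_k|^4\le3(\sum_k\E|Y_k|^2)^2+\sum_k\E|Y_k|^4$. Hence
\begin{equation}\label{eq:fourth}
\E\|\nabla\psi_1\|_4^4\lesssim\E\int\Big(S^2+\frac SN\Big)\diff\sigma\lesssim\frac{(\log N)^2}{N^2}.
\end{equation}

\emph{Transport.}
Fix $\varepsilon\in(0,1)$ and let $\mathcal B=\{y:H_\tau\mu(y)<1-\varepsilon\}$. Chebyshev's inequality gives $\E\sigma(\mathcal B)\le\mathcal E(2\tau)/\varepsilon^2\to0$. By \eqref{eq:fourth}, Cauchy--Schwarz, and the bound on $\psi_2$,
\begin{equation}\label{eq:bad}
\E\int_{\mathcal B}|\nabla\psi|^2\diff\sigma=o\Big(\frac{\log N}N\Big).
\end{equation}
Let $\vartheta(r)=1-(1-r)^{1+\varepsilon}$ and $\varrho_r=1+\vartheta(r)(H_\tau\mu-1)$ for $0\le r\le1$. These densities solve $\partial_r\varrho_r+\operatorname{div}(\vartheta'(r)\nabla\psi)=0$. They satisfy $\varrho_r\ge1-\varepsilon$ outside $\mathcal B$ and $\varrho_r\ge(1-r)^{1+\varepsilon}$ everywhere. The Benamou--Brenier formula~\cite{villani} bounds $\Wt^2$ by the action of this path:
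\[
\Wt^2(H_\tau\mu,\sigma)\le\int_0^1\!\!\int\frac{\vartheta'(r)^2|\nabla\psi|^2}{\varrho_r}\diff\sigma\diff r
\le(1+\varepsilon)^2\Big(\frac{\|\nabla\psi\|_2^2}{1-\varepsilon}+\frac1\varepsilon\int_{\mathcal B}|\nabla\psi|^2\diff\sigma\Big).
\]
Also, \eqref{eq:heat} gives $\Wt^2(\mu,H_\tau\mu)\lesssim\tau=o((\log N)/N)$. We combine \eqref{eq:third}, \eqref{eq:bad}, and the triangle inequality, and then let $\varepsilon\to0$. The result is
\begin{equation}\label{eq:w2}
\E\Wt^2(\mu,\sigma)\le\Big(\frac13+o(1)\Big)\frac{\log N}N .
\end{equation}

\emph{Largest serving distance.}
By Lemma~\ref{lem:design}(i), $|\mu|_l\to0$ for each $l\ge1$, uniformly over the realizations. Spherical polynomials are dense in the continuous functions, and $\Wt$ metrizes weak convergence. Thus $\Wt(\mu,\sigma)\to0$ uniformly.

Suppose that the equal-area rule assigns $u$ to $X$ at distance $r>0$. Let $u'$ be within $r/8$ of a geodesic midpoint of $u$ and $X$, and let $Y$ serve $u'$. The form of the rule implies
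\[
r^2\le d(u,X)^2+d(u',Y)^2\le d(u,Y)^2+d(u',X)^2 .
\]
If $d(u',Y)\le r/8$, the right side is at most $(3r/4)^2+(5r/8)^2<r^2$, which is impossible. Every such $u'$ is therefore served from a distance greater than $r/8$, and so $r^4\lesssim\Wt^2(\mu,\sigma)$.

The largest serving distance thus tends to zero uniformly, and the regions eventually lie inside the footprints. Since every $a_X$ equals one, \eqref{eq:split} gives $D=(\chi+o(1))\E\Wt^2(\mu,\sigma)$. Now apply \eqref{eq:w2}.
\end{IEEEproof}

\begin{corollary}[Optimal rate and the cost of equal service regions]\label{cor:main}
Over all designs with $N$ satellites and all association rules,
\[
\sup R=W\,\frac{1-e^{-\bar L}}{\bar L}\Big(C(0)-\Big(\frac\chi3+o(1)\Big)\frac{\log N}N\Big).
\]
Every sequence of designs that attains this expansion has $1/q=N^{1/3+o(1)}$. Moreover,
\[
\inf_{\rm designs}\E\Wt^2(\mu,\sigma)=\Big(\frac13+o(1)\Big)\frac{\log N}N .
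\]
\end{corollary}

\begin{IEEEproof}
The expansion combines Theorems~\ref{thm:converse} and~\ref{thm:achieve}. For an optimal sequence, Theorem~\ref{thm:converse} bounds $1/q$ from above and \eqref{eq:qsmall} bounds it from below. For the last claim, use \eqref{eq:w2} and apply Theorem~\ref{thm:converse} with $C(\gamma)=10-\gamma^2$ and $\gamma_{\rm f}=\pi$. In that case $\chi=1$, and an optimal equal-area partition has $D=\E\Wt^2(\mu,\sigma)$.
\end{IEEEproof}

\begin{remark}[Origin of the factor $1/3$]
For independent satellites, each doubling of distance between $N^{-1/2}$ and $1$ contributes equally to the cost of balancing the load. A good design removes the fluctuations at distances above $N^{-1/3}$. The distances between $N^{-1/2}$ and $N^{-1/3}$ remain, and they form one third of the range on a logarithmic scale.
\end{remark}

\begin{remark}[Deterministic deployments]
The random phases and spares of the cube-root design need to be drawn only once, since some outcome is at least as good as their average. The best rate in a snapshot is continuous in the satellite positions. We may therefore perturb the inclinations slightly so that Remark~\ref{rem:time} applies. The expansion in Corollary~\ref{cor:main} is then attained by the long-run average rate of one deterministic constellation.
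\end{remark}

\subsection{Comparison with Walker, Cox, and Binomial Constellations}
We finally quantify the loss from using too few inclinations or too few planes.

\begin{theorem}[Cost of other allocations]\label{thm:alloc}
The following bounds hold for every $N$ and every association rule.
\begin{enumerate}
\item[(i)] A design with at most $K$ distinct inclinations has $D\gtrsim1/(K^3\log2K)$.
\item[(ii)] A design with at most $Q$ planes has $D\gtrsim1/(Q^{3/2}\log2Q)$.
\item[(iii)] The isotropic Cox model of~\cite{cox,choi}, conditioned on having $Q$ planes and $N$ satellites, has $D\gtrsim1/Q$.
\end{enumerate}
In particular, a deficit $O((\log N)/N)$ requires $K\gtrsim N^{1/3}(\log N)^{-2/3}$ and $Q\gtrsim N^{2/3}(\log N)^{-4/3}$.
\end{theorem}

\begin{IEEEproof}
The first bound of \eqref{eq:qtheta} involves only the mean measure. We may therefore merge the weights of equal inclinations, after which their squares sum to at least $1/K$. Lemma~\ref{lem:smooth} gives $1/K\lesssim1/L+L^2\log(2L)D$. Taking $L$ to be a large constant multiple of $K$ proves (i).

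Next, let $\mathcal G$ be generated by the orbits of all satellites. Given $\mathcal G$, each phase is uniform. Hence $\nu=\E[\mu\mid\mathcal G]$ is the ring measure of a symmetric probability measure $\xi$ with at most $2Q$ atoms. Two independent samples of $\xi$ coincide with probability at least $1/(2Q)$. By \eqref{eq:pairs} and Lemma~\ref{lem:smooth}, $L^2/Q\lesssim1+L^3\log(2L)D$. Taking $L$ to be a large constant multiple of $\lceil\sqrt Q\rceil$ proves (ii).

In the Cox model, the poles are independent and uniform given the numbers of satellites on the planes. The cross terms in $\E|\xi|_2^2$ vanish, so $\E|\xi|_2^2\ge1/Q$ and $\E|\nu|_2^2\ge1/(4Q)$. Lemma~\ref{lem:smooth} with $L=2$ proves (iii).
\end{IEEEproof}

Table~\ref{tab:compare} collects the results. The binomial entry is Theorem~\ref{thm:converse} with $q=1/N$. The motionless entry places one transmitter in each cell of the partition in~\cite{leopardi}. Adding satellites to a fixed set of inclinations never brings the rate to its ideal value, whatever the phasing and association. A Cox constellation with comparable numbers of planes and satellites per plane loses at least order $N^{-1/2}$.

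\begin{table}[ht]
\centering
\caption{Rate deficit under the best association rule}\label{tab:compare}
\begin{tabular}{ll}
\hline
Constellation&Deficit $D$\\
\hline
Walker, bounded number of inclinations&$\gtrsim1$\\
Cox, $Q$ planes&$\gtrsim1/Q$\\
Binomial&$\ge(\chi-o(1))(\log N)/N$\\
Cube-root design (optimal)&$(\chi/3+o(1))(\log N)/N$\\
Motionless transmitters&$O(1/N)$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:conclusion}
We determined how evenly a dense constellation can serve the Earth. The scale $N^{-1/3}$ separates the fluctuations that orbital design can remove from those that it cannot. Below this scale, no design improves on the Poisson variance to first order. The remaining fluctuations fix the optimal rate deficit at $(\chi/3+o(1))(\log N)/N$. The cube-root design with equal-area association attains this value, and its numbers of inclinations and planes are necessary up to logarithmic factors.

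These results are asymptotic, and we have not estimated their lower-order terms at present constellation sizes. They assume uniform traffic, a common altitude, and a noise-limited link. The lower bounds in Theorems~\ref{thm:floor}--\ref{thm:converse} also use the independence of different components. They do not cover constellations whose inclinations are exactly resonant or are actively held in a fixed relative phase, and we leave open whether such locking can lower the constant $1/3$. Nonuniform demand, several altitudes, and interference are natural next steps.

\end{document}
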